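# A short proof that strong buoyancy suppresses chemotactic blowup with a cold boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Kiselev proved that the Keller–Segel equation with zero Dirichlet data, coupled to a Stokes flow by sufficiently strong buoyancy, has global regular solutions whose density decays exponentially. Their proof uses compactness, an $L^\infty$ iteration and the rigidity of a limiting equation. We prove the full theorem with a single Lyapunov functional, and we include a short proof of the local theory. The argument also gives a polynomial bound for the buoyancy threshold, and it extends to the two-dimensional Navier–Stokes equations.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a smooth bounded domain. Write $z=x_d$, and let $e_z$ be the vertical unit vector. For $g>0$ consider

$$\partial_t\rho+\operatorname{div}\big(\rho\,(u+\nabla c)\big)=\Delta\rho,\qquad -\Delta c=\rho, \tag{1}$$

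$$\partial_tu-\Delta u+\nabla p=g\rho e_z,\qquad \operatorname{div}u=0, \tag{2}$$

with $\rho$, $c$ and $u$ vanishing on $\partial\Omega$.

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\|\cdot\|_q$ for the $L^q(\Omega)$ norm. Unmarked integrals are over $\Omega$, and $C$ denotes constants depending only on $\Omega$. Let $H$ be the $L^2$ closure of the divergence-free fields in $C_c^\infty(\Omega)$, and let $V=H\cap H_0^1$. As in [HK], a solution is *regular* on $[0,T]$ if it is smooth for $t>0$ and

$$(\rho,u)\in C([0,T];H_0^1\times V)\cap L^2(0,T;H^2),\qquad \partial_t(\rho,u)\in C([0,T];H^{-1}\times V^*).$$

Let $\lambda>0$ be the first Dirichlet eigenvalue of $-\Delta$ on $\Omega$.

**Theorem 1.** *Let $0\le\rho_0\in H_0^1$ and $u_0\in V$. There is $g_*=g_*(\Omega,\rho_0,u_0)$ such that, for every $g\ge g_*$, the system (1)–(2) has a unique global regular solution with data $(\rho_0,u_0)$. It satisfies*

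$$\|\rho(t)\|\le Ce^{-\lambda t/2}\qquad\text{for all } t\ge1. \tag{3}$$

In particular $e^{\lambda t/4}\|\rho(t)\|\to0$. So this contains the main theorem of Hu and Kiselev [HK, Theorem 1.3].

### Previous work

The only earlier proof I know is the original one [HK], which adapts a rigidity argument of Constantin, Novikov and Ryzhik [CNR]. It has four parts.

1. A Galerkin scheme gives a solution on a time interval independent of $g$. A long double induction gives smoothness, and further estimates give a continuation criterion.
2. Two velocity estimates allow passage to a weak limit along a sequence $g_n\to\infty$. The limit satisfies $\rho_\infty e_z=\nabla p_\infty$, and the boundary condition forces $\rho_\infty=0$.
3. A Moser-type iteration bounds the densities in $L^\infty$. With part 2, this shows that $\|\rho\|$ becomes small at some time.
4. Small densities decay.

That proof gives no estimate of $g_*$.

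Related theorems concern different systems, with Neumann data for $\rho$. Darcy flow is treated in [HKY, KS]. Navier–Stokes flow in a channel, with slip boundary conditions and with both buoyancy and viscosity large, is treated in [Hu].

### What is new

We replace parts 2 and 3 by one differential inequality for

$$E=\|\rho\|^2+\int h\rho+\frac1{2g}\|u-\phi\|^2,\qquad h=\max_{\overline\Omega}z-z\ \ge0,$$

where $\phi$ is a fixed divergence-free field.

Subtracting $\phi$ adds the term $-\int\rho\phi_z$ to $E'$. For $\phi=Ne_z$ this would be an arbitrarily strong damping $-N\int\rho$. That field does not vanish on the boundary, so we approximate its stream function $Nx_1$ in $L^2$ by a compactly supported function. Because $\rho$ vanishes on the boundary, the error is at most $\|\nabla\rho\|$, and diffusion absorbs it.

The proof needs no weak limits, no limiting equation, no $L^\infty$ iteration and no existence time uniform in $g$. It is given in Section 2. Section 3 replaces part 1 by one bilinear estimate and one contraction argument. No result of [HK] is assumed.

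Section 4, which is not needed for Theorem 1, proves two consequences that appear to be new:

- One may take $g_*=2\|u_0\|^2+C(1+\|\rho_0\|)^{64}$.
- For $d=2$, Theorem 1 also holds for Navier–Stokes flow.

**Borrowed ideas.** The balances (5) and (6) below, the cancellation between kinetic and potential energy, and the decay of small densities are as in [HK]. Subtracting a fixed field in the kinetic energy is Hopf's device [Ho], known as the background method after Doering and Constantin [DC]. Obtaining smoothness by rescaling time is due to Masuda [M] and Angenent [A]; see also [BCF].

## 2. Proof of Theorem 1

We use the following local statement, proved in Section 3. It holds for every $g$ and asserts no uniformity in $g$.

**Proposition 2.** *For every $g>0$ and data as in Theorem 1, there is a unique regular solution on a maximal interval $[0,T_{\max})$. It is smooth on $(0,T_{\max})\times\overline\Omega$, and $\rho\ge0$. If $T_{\max}<\infty$, then $\|\rho(t)\|$ is unbounded on $[0,T_{\max})$.*

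By Sobolev's inequality, fix $\varepsilon=\varepsilon(\Omega)>0$ such that $\varepsilon\|f\|_q^2\le\|\nabla f\|^2$ for $f\in H_0^1$ and $q=4,6$. Hölder's inequality then gives

$$\varepsilon\int\rho^3\le\|\rho\|\,\|\nabla\rho\|^2,\qquad \varepsilon\int\rho^{10/3}\le\|\rho\|^{4/3}\|\nabla\rho\|^2. \tag{4}$$

### Step 1. The derivative of $E$

Multiply (1) by $2\rho$ and integrate. Since $\operatorname{div}(u+\nabla c)=-\rho$,

$$\frac d{dt}\|\rho\|^2=-2\|\nabla\rho\|^2+\int(u+\nabla c)\cdot\nabla\rho^2=-2\|\nabla\rho\|^2+\int\rho^3. \tag{5}$$

Next multiply (1) by $h$. The outward normal derivative satisfies $\partial_n\rho\le0$, because $\rho\ge0$ vanishes on $\partial\Omega$. Also $\|\nabla c\|^2=\int\rho c\le\lambda^{-1/2}\|\rho\|\|\nabla c\|$. Hence

$$\frac d{dt}\int h\rho=-\int\rho\,(u_z+\partial_zc)+\int_{\partial\Omega}h\,\partial_n\rho\ \le\ -\int\rho u_z+\lambda^{-1/2}\|\rho\|^2. \tag{6}$$

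Finally, let $\phi\in C_c^\infty(\Omega;\mathbb R^d)$ be divergence-free, and multiply (2) by $(u-\phi)/g$. The pressure drops out, and $-2\nabla u:\nabla(u-\phi)\le|\nabla\phi|^2-|\nabla u|^2$. Thus

$$\frac d{dt}\frac{\|u-\phi\|^2}{2g}\le\int\rho u_z-\int\rho\phi_z+\frac{\|\nabla\phi\|^2-\|\nabla u\|^2}{2g}. \tag{7}$$

When we add (5)–(7), the terms $\int\rho u_z$ cancel:

$$E'\le-2\|\nabla\rho\|^2+\int\big(\rho^3+\lambda^{-1/2}\rho^2-\rho\phi_z\big)+\frac{\|\nabla\phi\|^2}{2g}. \tag{8}$$

This holds for $0<t<T_{\max}$. The function $E$ is continuous at $t=0$, and $E\ge\|\rho\|^2$.

### Step 2. The choice of $\phi$ and $g_*$

Set

$$M=1+\|\rho_0\|^2+\int h\rho_0,\qquad \Lambda=(M+1)/\varepsilon^2 .$$

The exponents $2$ and $3$ lie strictly between $1$ and $10/3$, so there is $N\ge1$ such that

$$s^3+(\lambda^{-1/2}+\Lambda)s^2\le\varepsilon M^{-2/3}s^{10/3}+Ns\qquad\text{for all }s\ge0. \tag{9}$$

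Choose any $\psi\in C_c^\infty(\Omega)$ with $\|\psi-Nx_1\|\le1$, and put

$$\phi=(\partial_1\psi)\,e_z-(\partial_z\psi)\,e_1,\qquad g_*=1+\|\nabla\phi\|^2+\|u_0-\phi\|^2. \tag{10}$$

The field $\phi$ is divergence-free and does not depend on $g$. Since $\rho=0$ on $\partial\Omega$, one integration by parts gives the key estimate

$$\int\rho\,(N-\phi_z)=\int\rho\,\partial_1(Nx_1-\psi)=\int(\psi-Nx_1)\,\partial_1\rho\le\|\nabla\rho\|\le\|\nabla\rho\|^2+\tfrac14. \tag{11}$$

Let $g\ge g_*$. Then $E(0)<M$, and the last term of (8) is at most $\frac12$. Inserting (9) and (11) into (8), we get

$$E'\le-\|\nabla\rho\|^2+\varepsilon M^{-2/3}\int\rho^{10/3}-\Lambda\|\rho\|^2+\tfrac34 .$$

If $E\le M$, then $\|\rho\|^{4/3}\le M^{2/3}$, so by (4) the first two terms have nonpositive sum. Therefore

$$E'\le1-\Lambda\|\rho\|^2\qquad\text{whenever }E\le M. \tag{12}$$

### Step 3. Conclusion

We claim that $\|\rho(t_0)\|<\varepsilon$ for some $t_0$ in $I=[0,1]\cap[0,T_{\max})$.

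Suppose not. Then (12) gives $E'\le-M$ at every positive time in $I$ at which $E\le M$. Since $E(0)<M$, the function $E$ never reaches $M$ on $I$, and

$$\|\rho(t)\|^2\le E(t)<M(1-t)\qquad\text{for } t\in I.$$

By Proposition 2, $T_{\max}>1$. Taking $t=1$ gives $\|\rho(1)\|^2<0$, which is absurd. This proves the claim.

Whenever $\|\rho\|\le\varepsilon$, (4) and (5) give

$$\frac d{dt}\|\rho\|^2\le-\|\nabla\rho\|^2\le-\lambda\|\rho\|^2 .$$

So $\|\rho\|$ stays below $\varepsilon$ after time $t_0$, and $\|\rho(t)\|\le\varepsilon e^{-\lambda(t-t_0)/2}$ on $[t_0,T_{\max})$. Proposition 2 now gives $T_{\max}=\infty$. Since $t_0\le1$, estimate (3) holds with $C=\varepsilon e^{\lambda/2}$. ∎

## 3. Proof of Proposition 2

Let $\mathbb P$ be the orthogonal projection of $L^2$ onto $H$, and let $A=-\mathbb P\Delta$ be the Stokes operator. We use these textbook facts for smooth bounded domains with $d\le3$ [CF, E, T].

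- The operators $-\Delta$ on $L^2$ and $A$ on $H$ are positive and self-adjoint, with compact inverses. Their domains are $H^2\cap H_0^1$ and $H^2\cap V$, and their form domains are $H_0^1$ and $V$. For every $k\ge0$ their inverses are bounded from $H^k$ to $H^{k+2}$, and $\mathbb P$ is bounded on $H^k$.
- The Sobolev and Agmon inequalities give $\|f\|_6\le C\|f\|_{H^1}$ and $\|f\|_\infty+\|\nabla f\|_3\le C\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}$.
- Multiplication $H^k\times H^{k-1}\to H^{k-1}$ is bounded for $k\ge2$.

**Setup.** Let $X=L^2\times H$ and $Y=H_0^1\times V$. Let $L=(-\Delta,A)$, with domain $D\subset X$. For $U=(\rho,u)$, the system reads

$$U'+LU=F(U):=\big(0,\ g\,\mathbb P(\rho e_z)\big)+B(U,U), \tag{13}$$

where, with $c=(-\Delta)^{-1}\rho$,

$$B(U,\tilde U)=\big(\rho\tilde\rho-(u+\nabla c)\cdot\nabla\tilde\rho,\ 0\big).$$

The only nonlinear estimate needed for existence and continuation is

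$$\|B(U,\tilde U)\|\le\|\rho\|\|\tilde\rho\|_\infty+\|u+\nabla c\|_6\|\nabla\tilde\rho\|_3\le C\big(\|\rho\|+\|\nabla u\|\big)\|\nabla\tilde U\|^{1/2}\|L\tilde U\|^{1/2}. \tag{14}$$

Let $Z_T=H^1(0,T;X)\cap L^2(0,T;D)\cap C([0,T];Y)$, with norm

$$\|W\|_Z^2=\sup_{[0,T]}\|\nabla W\|^2+\int_0^T\big(\|W'\|^2+\|LW\|^2\big)\,dt .$$

Given $f\in L^2(0,T;X)$ and $W(0)\in Y$, the linear equation $W'+LW=f$ has a unique solution in $Z_T$, and

$$\frac d{dt}\|\nabla W\|^2+\|W'\|^2+\|LW\|^2=\|f\|^2, \tag{15}$$

$$\|W\|_Z^2\le2\|\nabla W(0)\|^2+2\int_0^T\|f\|^2\,dt. \tag{16}$$

Indeed, on the span of finitely many eigenfunctions of $L$, (15) is the expansion of $\|W'+LW\|^2$, and it implies (16). By (16), the eigenfunction series of the solution converges in $Z_T$.

**Existence and uniqueness.** Let $U_0=(\rho_0,u_0)$, $R=2\|\nabla U_0\|+1$ and $T\le1$. By (14) and the Cauchy–Schwarz inequality in time,

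$$\|B(W,\tilde W)\|_{L^2(0,T;X)}\le CT^{1/4}\|W\|_Z\|\tilde W\|_Z .$$

So on the ball $\|W\|_Z\le R$, the map $F$ into $L^2(0,T;X)$ has Lipschitz constant at most $C(g+R)T^{1/4}$. Choose $T=T(g,R)$ so that this is at most $\frac15$.

We include a parameter $\mu$ with $|\mu-1|<\frac14$, which will give smoothness. Let $\Phi_\mu(W)$ solve the linear equation with initial value $U_0$ and

$$f=\mu F(W)+(1-\mu)LW .$$

The map $W\mapsto f$ vanishes at $0$ and has Lipschitz constant at most $\frac54\cdot\frac15+\frac14=\frac12$ on the ball. By (16), $\Phi_\mu$ maps the ball into its interior and is a contraction with constant $2^{-1/2}$. Its fixed point $U_\mu$ satisfies

$$U_\mu'=\mu\big(F(U_\mu)-LU_\mu\big),\qquad U_\mu(0)=U_0. \tag{17}$$

Taking $\mu=1$ solves (13).

Two solutions in $Z_T$ with the same data coincide: apply the same Lipschitz estimate, on a ball containing both, over successive short intervals. Hence there is a unique maximal solution $U$, lying in $Z_T$ for all $T<T_{\max}$. The existence time depends only on $g$ and a bound for $\|\nabla U_0\|$, so $T_{\max}<\infty$ forces $\|\nabla U\|$ to be unbounded. By (13) and (14), every regular solution lies in $Z_T$, so uniqueness holds among regular solutions.

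**Regularity.** By (17) and uniqueness, $U_\mu(t)=U(\mu t)$. The map $(\mu,W)\mapsto\Phi_\mu(W)$ is a continuous polynomial whose derivative in $W$ has norm less than $1$ on the ball. By the implicit function theorem, $\mu\mapsto U_\mu\in Z_T$ is $C^\infty$.

Evaluating at a fixed $t$ shows that $U\in C^\infty((0,T);Y)$ and that

$$t^j\partial_t^jU=\partial_\mu^jU_\mu\big|_{\mu=1}\in L^2(0,T;D)\qquad\text{for every }j\ge0.$$

Thus $U\in C^\infty((0,T);H^2)$. We may restart at any time, with $T$ uniform on compact subintervals of $[0,T_{\max})$. So $U\in C^\infty((0,T_{\max});H^2)$.

If $U$ is smooth in time with values in $H^k$, $k\ge2$, then $F(U)-U'$ is smooth with values in $H^{k-1}$. Hence $U=L^{-1}(F(U)-U')$ is smooth with values in $H^{k+1}$. By induction, $U$ is smooth on $(0,T_{\max})\times\overline\Omega$.

Up to $t=0$, the functions $\rho$, $u$ and $\nabla c$ are continuous in time with values in $H^1\subset L^4$. So $\partial_t\rho=\operatorname{div}(\nabla\rho-\rho u-\rho\nabla c)$ is continuous in $H^{-1}$, and $\partial_tu=-Au+g\,\mathbb P(\rho e_z)$ is continuous in $V^*$. The solution is therefore regular.

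**Positivity.** Let $w=\min(\rho,0)$. Multiplying (1) by $2w$ gives, exactly as in (5),

$$\frac d{dt}\|w\|^2=-2\|\nabla w\|^2+\int w^3\le0 .$$

Since $w(0)=0$, we have $w\equiv0$.

**Continuation.** Suppose that $T_{\max}<\infty$ and $\|\rho\|$ is bounded. Applying (15) to $(0,u)$ gives $\frac d{dt}\|\nabla u\|^2\le g^2\|\rho\|^2$, so $\|\nabla u\|$ is bounded. Then (14) and (15) give, for some $K$ independent of $t$,

$$\frac d{dt}\|\nabla U\|^2\le K\big(1+\|\nabla U\|\|LU\|\big)-\|LU\|^2\le K+\tfrac14K^2\|\nabla U\|^2 .$$

By Gronwall's inequality $\|\nabla U\|$ is bounded, a contradiction. ∎

This completes the proof of Theorem 1.

## 4. Two consequences

Both come from choosing $\psi=Nx_1\chi$ in Step 2, for a suitable cutoff $\chi$. Write $r(x)=\operatorname{dist}(x,\partial\Omega)$.

**Corollary 3.** *In Theorem 1 one may take $g_*=2\|u_0\|^2+C(1+\|\rho_0\|)^{64}$.*

*Proof.* Let $s_0=\max(\lambda^{-1/2}+\Lambda,\ 8\varepsilon^{-3}M^2)$, so that $s_0\le CM^2$. For $s\ge s_0$, the left side of (9) is at most $2s^3\le\varepsilon M^{-2/3}s^{10/3}$. For $s\le s_0$, it is at most $2s_0^2s$. So (9) holds with $N=CM^4$.

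For $0<\ell\le1$, take $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $\{r\ge\ell\}$ and $|\nabla^j\chi|\le C\ell^{-j}$ for $j=0,1,2$. The layer $\{r<\ell\}$ has volume at most $C\ell$, so

$$\|\psi-Nx_1\|^2\le CN^2\ell,\qquad \|\phi\|_{H^1}^2\le CN^2\ell^{-3}.$$

Take $\ell$ to be a small multiple of $N^{-2}$. Then $\|\psi-Nx_1\|\le1$ and $\|\phi\|_{H^1}^2\le CN^8\le CM^{32}$. The claim follows from (10) and $M\le C(1+\|\rho_0\|)^2$. ∎

The exponent has not been optimized.

**Corollary 4.** *For $d=2$, Theorem 1 remains true when $u\cdot\nabla u$ is added to the left side of the momentum equation in (2).*

*Proof.* In Section 3, the second component of $B$ becomes $-\mathbb P(u\cdot\nabla\tilde u)$. It obeys the final bound in (14), and $\operatorname{div}(u\otimes u)$ is continuous in time with values in $V^*$. The only step that changes is the bound on $\|\nabla u\|$ in the continuation argument.

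If $\|\rho\|$ is bounded on a finite interval, the energy identity bounds $u$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ there. Ladyzhenskaya's inequality $\|f\|_4^2\le C\|f\|\|f\|_{H^1}$ gives $\|u\cdot\nabla u\|^2\le C\|u\|\|\nabla u\|^2\|Au\|$. So (15) yields

$$\frac d{dt}\|\nabla u\|^2\le2g^2\|\rho\|^2+C\big(\|u\|^2\|\nabla u\|^2\big)\|\nabla u\|^2 .$$

Gronwall's inequality bounds $\|\nabla u\|$, and Proposition 2 follows as before.

In Section 2, the right side of (7) gains the term $J/g$, where

$$J=\int(u\cdot\nabla u)\cdot\phi=\int(u\cdot\nabla u)\cdot(\phi-Ne_z).$$

Here we used $\int u\cdot\nabla u_z=0$. It suffices to choose $\psi$ so that $|J|\le\frac12\|\nabla u\|^2$. The dissipation in (7) then absorbs $J/g$, and (8) is unchanged.

We use Hopf's logarithmic cutoff [T, Chapter II]. Let $\theta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\chi=\theta(\delta\log(1/r))$. For small $\delta>0$ we have $\chi\in C_c^\infty(\Omega)$, and $\chi=1$ on $\{r\ge e^{-1/\delta}\}$. Since $e^{-1/\delta}\le\delta$, we get $|1-\chi|+|\nabla\chi|\le C\delta/r$. Hence

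$$|\phi-Ne_z|=|\nabla(\psi-Nx_1)|\le CN\delta/r .$$

Hardy's inequality $\|u/r\|\le C\|\nabla u\|$ on $H_0^1$ gives $|J|\le CN\delta\|\nabla u\|^2$. Also $\|\psi-Nx_1\|\to0$ as $\delta\to0$. Since $N$ does not depend on $\delta$, a small $\delta$ meets both requirements on $\psi$. Steps 2 and 3 then apply without change. ∎
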